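# Optimal Gluing Theorems for Vietoris–Rips and Čech Complexes of Metric Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glue two metric graphs along a connected subgraph. Let $\alpha$ be the largest distance between two vertices at which the rest of the graph is attached, and let $\ell$ be the length of the shortest cycle that leaves the subgraph and returns at a different point. We determine how small $\alpha/\ell$ must be for the Vietoris–Rips complex of the gluing to be homotopy equivalent, at every scale, to the union of the complexes of the pieces. Adamaszek et al. showed that $\alpha/\ell<1/3$ suffices for a path, under a degree restriction. We remove the restriction and show that the optimal bound is $2/5$ for a tree and $1/3$ for an arbitrary subgraph. We also find the optimal bounds for sampled graphs and for Čech complexes.

## 1 Introduction

Vietoris–Rips and Čech complexes turn a metric space into a filtered simplicial complex, whose persistent homology records the shape of the space. At large scales these complexes are hard to identify, even for a metric graph. One approach is to cut the graph into pieces whose complexes are known, such as trees and circles [2]. If the complex of the whole is homotopy equivalent to the union of the complexes of the pieces at every scale, we say that it *splits*.

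Adamaszek et al. [1, Theorem 3.15] proved that the Vietoris–Rips complex splits when two graphs are glued along a path of length $\alpha<\ell/3$, provided that one of the graphs is attached only at the ends of the path. They asked about gluings along trees and along subgraphs with cycles, and about Čech complexes.

We answer these questions with optimal constants. The complexes are built on a *sample*, meaning any subset of the graph that contains the attaching vertices. A sample is *full* if it contains the gluing locus; the whole graph is an example. **Our main result is that the complex splits whenever $\alpha\le c\,\ell$, with $c$ as in Table 1, and that no entry can be increased.** There is no condition on degrees.

| Gluing locus | Sample | Vietoris–Rips | Čech |
|---|---|---|---|
| tree | full | $2/5$ | $1/3$ |
| tree | arbitrary | $1/3$ | $1/5$ |
| connected subgraph | full | $1/3$ | $2/7$ |
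| connected subgraph | arbitrary | $2/7$ | $1/5$ |

*Table 1. The optimal constants $c$.*

For two circles of lengths $\ell_X,\ell_Y\ge2\alpha$ glued along an arc of length $\alpha$, we show that the Vietoris–Rips complex splits if and only if $\ell_X+\ell_Y\ge5\alpha$. For the first and last rows we also prove optimal criteria that compare each detour only with the distance between its own endpoints. These allow the gluing locus to be arbitrarily large.

The closest later work is by Chachólski, Jin, Scolamiero and Tombari [6]. They reduce splitting to the contractibility of certain obstruction complexes, and give metric conditions for recovering $H_0$ and $H_1$. Li and Sánchez Saldaña [8] prove splitting at scales $r\ge2$ for vertex sets of graphs glued along a locus of radius one. Gómez [7] decomposes Vietoris–Rips complexes along cut points of the tight span. To our knowledge, the theorem of [1] has remained the best criterion in terms of cycle lengths.

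Our topological reduction adapts the collapses of [1, 3], and for Vietoris–Rips complexes it is a case of the criterion in [6]. Dominating points are also a standard tool; see [11]. What is new is the geometry that produces the cone points, and the matching examples.

**Outline.** Section 2 fixes notation. Section 3 proves the gluing theorems. Section 4 treats two circles and proves optimality. Section 5 lists remaining questions, and Appendix A compares our hypotheses with those of [1].

## 2 Background

**Vietoris–Rips and Čech complexes.** Let $Z$ be a metric space and $r>0$. The simplices of $\mathrm{VR}(Z;r)$ are the finite subsets of diameter at most $r$. The simplices of $\check{\mathrm C}(Z;r)$ are the finite subsets contained in a closed $r$-ball centered at a point of $Z$. The complexes defined by strict inequalities are increasing unions of these, so our splitting theorems hold for them too.

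**Metric graphs and ears.** Throughout, $(G,d)$ is a connected metric graph in which bounded sets meet finitely many edges. It is a union of subgraphs $G_X$ and $G_Y$ whose intersection $G_A$ is nonempty and connected. A *port* is a vertex of $G_A$ incident to an edge outside $G_A$.

An *ear* is an injective path that meets $G_A$ exactly in its two distinct endpoints. It lies in $G_X$ or in $G_Y$, its *side*. An ear $P$ has a length $|P|$, a *span* $s(P)$ equal to the distance in $G_A$ between its endpoints, and an *excess* $e(P)=|P|-s(P)$. Set
$$\ell_X=\inf_{P\subseteq G_X}\bigl(|P|+s(P)\bigr),\qquad \ell=\min\{\ell_X,\ell_Y\},\qquad \lambda=\inf_P\frac{|P|}{s(P)},$$
with $\ell_Y$ defined likewise and $\inf\emptyset=\infty$.

Let $\alpha$ be the supremum of the distances in $G_A$ between ports, assumed finite in any hypothesis that mentions it. Every ear has length at least $\ell-\alpha$, and $\alpha\le c\ell$ implies $\lambda\ge1/c-1$. We always assume $\lambda\ge1$. Then $G_A,G_X,G_Y$ are isometrically embedded, and $G$ is their metric gluing.

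**Samples.** A *sample* is a set $Z\subseteq G$ containing all ports, with the metric $d$. It is *full* if $G_A\subseteq Z$. Put $X=Z\cap G_X$, $Y=Z\cap G_Y$ and $A=Z\cap G_A$. For $F=\mathrm{VR}$ or $F=\check{\mathrm C}$, we say that $F(Z)$ *splits* if the natural map
$$F(X;r)\cup_{F(A;r)}F(Y;r)\longrightarrow F(Z;r)$$
is a homotopy equivalence for every $r>0$. This gives a Mayer–Vietoris sequence of persistence modules.

**Trees.** In a metric tree, closed balls are subtrees, and two balls meet exactly when the distance between their centers is at most the sum of their radii. We use the *Helly property*: pairwise intersecting compact subtrees have a common point. We also use the *four-point inequality*
$$d(p,p')+d(q,q')\le\max\{d(p,q)+d(p',q'),\ d(p,q')+d(p',q)\}.$$
The Vietoris–Rips complex of a tree is contractible at every positive scale [1, Section 4].

## 3 Homotopy equivalences for gluings of metric graphs

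### 3.1 Homotopy lemmas

Fix a sample $Z$ and a scale $r$. In the Vietoris–Rips case, let $K=\mathrm{VR}(Z;r)$ and $L=\mathrm{VR}(X;r)\cup\mathrm{VR}(Y;r)$.

In the Čech case we use a model familiar from proofs of Dowker's theorem [4, 5]. Let $\mathcal D(Z)$ be the cell complex whose cells are the products of simplices $\mu\times\nu$, where $\mu,\nu\subseteq Z$ are finite and nonempty and $d(z,z')\le r$ for all $z\in\mu$, $z'\in\nu$. Consider the map of face posets $\mathcal D(Z)\to\check{\mathrm C}(Z;r)$ given by $\mu\times\nu\mapsto\mu$. The preimage of the simplices containing $\mu$ deformation retracts, by $\mu'\times\nu\mapsto\mu\times\nu$, onto the full simplex on the centers of $r$-balls containing $\mu$. So the map is a homotopy equivalence by Quillen's Theorem A [9]. It commutes with the inclusions of $A$, $X$ and $Y$. Put $K=\mathcal D(Z)$ and $L=\mathcal D(X)\cup\mathcal D(Y)$.

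In both cases, splitting at scale $r$ is equivalent to $L\hookrightarrow K$ being a homotopy equivalence.

Call the points of $G\setminus G_A$ *outer*. A set $\sigma$ of outer points is *mixed* if both $\sigma_X=\sigma\cap G_X$ and $\sigma_Y=\sigma\cap G_Y$ are nonempty. Write
$$W(\sigma)=\{t\in G_A : d(t,z)\le r\text{ for all }z\in\sigma\}.$$
A *mixed pair* $(\sigma,\tau)$ consists of two finite, possibly empty, sets of outer points of $Z$ such that $\sigma\cup\tau$ is mixed and $d(z,z')\le r$ for all $z\in\sigma$, $z'\in\tau$. If $\tau\ne\emptyset$, an *apex* of $(\sigma,\tau)$ is a point of $A\cap W(\sigma)$ that is within $r$ of every point of $W(\tau)$. The pair is *good* if $(\sigma,\tau)$ or $(\tau,\sigma)$ has an apex.

The *outer part* of a cell $\mu\times\nu$ is $(\mu\setminus A,\nu\setminus A)$, and that of a Vietoris–Rips simplex $\mu$ is $(\mu\setminus A,\mu\setminus A)$. A cell lies outside $L$ exactly when its outer part is a mixed pair.

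**Lemma 3.1.** *Let $L\subseteq K'\subseteq K$ be a subcomplex that contains, with each cell, all cells with the same outer part. If all cells of $K'\setminus L$ have good outer parts, then $L\hookrightarrow K'$ is a homotopy equivalence.*

*Proof.* For each outer part that occurs, fix an apex $t$, say of $(\sigma,\tau)$. Take a cell with this outer part, and add $t$ to the simplex $\mu$, or to the second factor of $\mu\times\nu$. The result is a cell, because $t$ is within $r$ of $\sigma$ and of $\mu\cap A\subseteq W(\tau)$. Deleting $t$ also gives a cell, because $\tau\neq\emptyset$. This partitions $K'\setminus L$ into couples $(\rho,\rho^+)$ with $\rho$ a facet of $\rho^+$.

Attach the couples to $L$ in stages, ordered first by $|\sigma|+|\tau|$ and then by $\dim\rho$. A facet of $\rho^+$ other than $\rho$ either has a smaller outer part, or has the same outer part and is the larger cell of a couple of lower dimension. Either way it is already present. So each stage consists of elementary expansions. Since compact sets lie in finite subcomplexes, induction and Whitehead's theorem finish the proof. ∎

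The next lemma will be the source of our counterexamples.

**Lemma 3.2.** *Let $\omega\notin L$ be a maximal cell of $K$ that involves only outer points. Suppose that every mixed outer part properly contained in that of $\omega$ is good. Then $H_*(K,L;\mathbb Z/2)\neq0$.*

*Proof.* Let $K'$ consist of $L$ and the cells whose outer part is properly contained in that of $\omega$. By Lemma 3.1, $H_*(K'\cup\omega,L)\cong H_*(K'\cup\omega,K')$. So some relative cycle of $(K,L)$ has coefficient $1$ on $\omega$. It is not a relative boundary, because $\omega$ is maximal. ∎

To find apexes we look at how outer points reach $G_A$. A path of length $h$ from an outer point $z$, meeting $G_A$ only at its endpoint $u$, gives an *entrance* $(u,h)$ of $z$. The *height* of $z$ is $m(z)=d(z,G_A)$, and $\pi z$ denotes a port at this distance. Two outer points, possibly equal, are *linked* if a path of length at most $r$ joins them without meeting $G_A$. Two facts will be used repeatedly.

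- If $(u,h)$ and $(u',h')$ are entrances of linked points $z,z'$ and $u\ne u'$, then concatenating paths and erasing loops gives an ear from $u$ to $u'$ on their side. Its length is at most $h+r+h'$, and at most $h+h'$ if $z=z'$.
- If $d(z,z')\le r$ and $z,z'$ are not linked, then a geodesic between them gives entrances $(u,h)$ and $(u',h')$ with
$$h+d(u,u')+h'\le r.\tag{1}$$
This applies in particular to points on opposite sides.

A point $t\in G_A$ *dominates* $z$ if $d(t,u)\le h$ for every entrance $(u,h)$ of $z$. In that case $d(t,z')\le d(z,z')$ whenever a geodesic from $z$ to $z'$ meets $G_A$. This gives the following lemma.

**Lemma 3.3.** *Let $(\sigma,\tau)$ be a mixed pair, and let $t\in A$ dominate $z\in\tau$. If $t$ is within $r$ of each point of $\sigma$ linked to $z$, then $t$ is an apex. In particular, $t$ is an apex if $\sigma$ has no point on the side of $z$, or if $t$ also dominates a point of $\tau$ on the other side.* ∎

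If $\lambda\ge2$, then $\pi z$ dominates $z$, since $d(\pi z,u)\le(m(z)+h)/2\le h$.

**Lemma 3.4.** *Suppose that $\lambda\ge2$ and that the mixed pair $(\sigma,\tau)$ is not good. Then $\sigma_X,\sigma_Y,\tau_X,\tau_Y$ are nonempty. Let $a,b,a',b'$ be their respective greatest heights. For each $z\in\tau$ there is $z'\in\sigma$ with $d(z',\pi z)>r$ and $m(z')>r-\alpha$, linked to $z$. Moreover,*
$$a+b'\le r,\qquad r<a+\frac{r+a+a'}{\lambda},\qquad a>r-\alpha,\qquad r+a+a'\ge\ell-\alpha.\tag{2}$$
*The same holds after exchanging $X$ with $Y$, or $\sigma$ with $\tau$.*

*Proof.* If $\sigma$ missed a side, then $\tau$ would contain a point $z$ on that side, and $\pi z$ would be an apex. By symmetry all four sets are nonempty, and (1) gives $a+b'\le r$.

Since $\pi z$ is not an apex, Lemma 3.3 gives $z'\in\sigma$ linked to $z$ with
$$r<d(z',\pi z)\le m(z')+d(\pi z',\pi z)\le m(z')+\alpha.$$
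As $m(z')\le r$, the ports $\pi z'$ and $\pi z$ differ. So an ear of length at most $r+m(z)+m(z')$ joins them. Taking $z\in\tau_X$ gives the rest of (2). ∎

### 3.2 Vietoris–Rips complexes of gluings along trees

Suppose that $G_A$ is a tree, and write $B(u,\rho)$ for closed balls in $G_A$. The set of points dominating $z$ is the subtree $C(z)=\bigcap B(u,h)$, where $(u,h)$ runs over the entrances of $z$. It is nonempty by the Helly property, since $\lambda\ge1$. For entrances as in (1),
$$C(z')\subseteq B(u',h')\subseteq B(u,r-h)\subseteq W(z).\tag{3}$$
The set $W(z)$ may be disconnected. The proof below chooses one component of each such set so that the Helly property applies.

**Theorem 3.5.** *Let $G_A$ be a tree and $Z$ a full sample. Suppose that every ordered pair $P,Q$ of ears on opposite sides satisfies*
$$e(P)+e(Q)\ge s(P)\qquad\text{or}\qquad 2e(P)+e(Q)\ge2s(Q).\tag{4}$$
*Then $\mathrm{VR}(Z)$ splits.*

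*Proof.* Let $\sigma$ be a mixed simplex of outer points. By Lemma 3.1 it suffices to find an apex of $(\sigma,\sigma)$. Choose $x^*\in\sigma_X$ and $y^*\in\sigma_Y$ of greatest heights $a$ and $b$. Call the side $X$ *low* if $a\le r/2$ and every ear in $G_X$ of span greater than $r$ has excess at least $2a$. Use the same definition for $Y$, with $b$ in place of $a$.

**Case 1: one side, say $X$, is low.** For $x\in\sigma_X$, let $V_x$ be the component of $W(x)$ containing $\pi x$. If $(u,h)$ is an entrance of $x$ with $h\le r/2$, then $B(u,r-h)\supseteq C(x)$. This applies to $(\pi x,m(x))$, so $V_x$ contains $C(x)$ and all these balls.

We first show that $V_x$ meets $V_{x'}$ for all $x,x'\in\sigma_X$. If $x,x'$ are not linked, take entrances as in (1), with $h\le r/2$ say. Then (3) shows that both sets contain $C(x')$. If $x,x'$ are linked and the sets are disjoint, then
$$d(\pi x,\pi x')>2r-m(x)-m(x')\ge r.$$
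An ear of length at most $r+2a$ joins these two ports, contradicting lowness.

Next, let $x$ be linked to $x^*$ and let $(u,h)$ be an entrance of $x^*$. If $V_x$ misses $B(u,h)$, then
$$d(u,\pi x)>h+r-m(x)\ge r.$$
An ear of length at most $h+r+m(x)$ joins $u$ to $\pi x$. Its excess is less than $2m(x)\le2a$, again contradicting lowness.

By the Helly property, some $t\in C(x^*)$ lies in $V_x$ for every $x$ linked to $x^*$. It is an apex by Lemma 3.3.

**Case 2: neither side is low.** For $y\in\sigma_Y$, let $V_y$ be the component of $W(y)$ containing $C(x^*)$, which exists by (3). For $x\in\sigma_X$, let $V_x$ now be the component of $W(x)$ containing $C(y^*)$.

*Claim.* If $(w,k)$ is an entrance of $y\in\sigma_Y$, then $V_y$ meets $B(w,\max\{k,r-k\})$. The same holds with the sides exchanged.

To prove this, let $(w_1,k_1)$ be the entrance of $y$ on a geodesic to $x^*$. Then $k_1\le r-a$, and $B(w_1,r-k_1)\subseteq V_y$ by (3). If the claim fails, then
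$$d(w,w_1)>r-k_1+\max\{k,r-k\}.$$
An ear $Q\subseteq G_Y$ of length at most $k+k_1$ joins $w$ to $w_1$. It satisfies
$$s(Q)>a+r/2,\qquad e(Q)<2k_1-r\le r-2a.$$
Since $e(Q)\ge0$, we have $a<r/2$. As $X$ is not low, there is an ear $P\subseteq G_X$ with $s(P)>r$ and $e(P)<2a$. Therefore
$$e(P)+e(Q)<r<s(P),\qquad 2e(P)+e(Q)<r+2a<2s(Q).$$
This contradicts (4) and proves the claim.

Now take $x\in\sigma_X$ and $y\in\sigma_Y$, with entrances $(u,h)$ and $(w,k)$ on a geodesic between them. By symmetry assume $h\le r/2$. By the claim, $V_x$ meets $B(u,r-h)$. It therefore contains this ball, and hence contains $B(w,k)$ by (3). Also by the claim, $V_y$ meets $B(w,k)$ or $B(w,r-k)$. In the latter case it contains that ball, and so contains $w$. Either way, $V_y$ meets $V_x$.

Choose $p\in C(x^*)$ and $q\in C(y^*)$. Every $V_y$ contains $p$ and every $V_x$ contains $q$. So the segment $[p,q]$ and the sets $V_z$, $z\in\sigma$, intersect pairwise. A common point $t$ lies in $W(\sigma)$. Every point of $W(\sigma)$ is within $r$ of both $p$ and $q$, and hence of $t$. Thus $t$ is an apex. ∎

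**Corollary 3.6.** *Let $G_A$ be a tree and $Z$ a full sample. Suppose that one of the following holds:*

*(a) $\ell_X,\ell_Y\ge2\alpha$ and $\ell_X+\ell_Y\ge5\alpha$, as is the case when $\alpha\le2\ell/5$;*

*(b) $\lambda\ge\lambda_0:=(\sqrt{17}-1)/2$.*

*Then $\mathrm{VR}(Z)$ splits. In particular $\mathrm{VR}(Z;r)\simeq\mathrm{VR}(X;r)\vee\mathrm{VR}(Y;r)$ for all $r>0$, and the reduced persistent homology of $Z$ is the direct sum of those of $X$ and $Y$.*

*Proof.* Under (a), all excesses are nonnegative and
$$e(P)+e(Q)\ge\ell_X+\ell_Y-4\alpha\ge\alpha\ge s(P).$$
Under (b), if both inequalities in (4) fail, then
$$(\lambda_0-1)s(Q)<(2-\lambda_0)s(P),\qquad 2(\lambda_0-1)s(P)<(3-\lambda_0)s(Q).$$
Multiplying gives $\lambda_0^2+\lambda_0<4$, whereas $\lambda_0^2+\lambda_0=4$. The last assertions hold because $\mathrm{VR}(G_A;r)$ is contractible. ∎

### 3.3 Vietoris–Rips complexes for arbitrary subgraphs and samples

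**Theorem 3.7.** *The complex $\mathrm{VR}(Z)$ splits in each of the following cases:*

*(a) $G_A$ is a tree and $\alpha\le\ell/3$;*

*(b) $Z$ is full and $\alpha\le\ell/3$;*

*(c) $\alpha\le2\ell/7$;*

*(d) $\lambda\ge\lambda_1:=(7+\sqrt{33})/4$.*

*Proof.* In all cases $\lambda\ge2$. Suppose that a mixed pair $(\sigma,\sigma)$ is not good, and apply Lemma 3.4 with $a'=a$ and $b'=b$. Let $x_1\in\sigma_X$ and $y_1\in\sigma_Y$ have heights $a$ and $b$, and put $p=\pi x_1$, $q=\pi y_1$. There are $x_2\in\sigma_X$ and $y_2\in\sigma_Y$ with
$$d(x_2,p)>r,\qquad d(y_2,q)>r.$$
All four points $x_i,y_j$ have height greater than $r-\alpha$.

In cases (a)–(c), every ear has length at least $2\alpha$. So the entrances of a given point that have length less than $\alpha$ all use the same port. By (1), both entrances on a geodesic from $x_i$ to $y_j$ have length less than $\alpha$. Hence
$$m(x_i)+d(\pi x_i,\pi y_j)+m(y_j)\le r\qquad(i,j\in\{1,2\}).\tag{5}$$

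(a) The choice of $x_2$ and $y_2$ gives
$$d(p,\pi x_2)+d(q,\pi y_2)>2r-m(x_2)-m(y_2).$$
By (5) and the four-point inequality, the left side is at most $2r-m(x_2)-m(y_2)-a-b$, a contradiction.

(b) By (2), $r+2a\ge2\alpha>2r-2a$. So $a>r/4$, and likewise $b>r/4$. By (5), $d(p,q)\le r-a-b<a+b$. Choose $t$ on a geodesic from $p$ to $q$ in $G_A$ with $d(t,p)\le a$ and $d(t,q)\le b$. If $(u,h)$ is an entrance of $x_1$ with $u\ne p$, then
$$d(t,u)\le(r-a-b)+\alpha<2\alpha-a\le h.$$
So $t$ dominates $x_1$, and by symmetry it dominates $y_1$. It is an apex by Lemma 3.3, a contradiction.

(c) Assume $a\le b$. By (5),
$$r<d(x_2,p)\le d(x_2,q)+d(q,p)\le(r-b)+(r-a-b),$$
so $a<r/3$. Then $r+2a<\frac52(r-a)<\frac52\alpha\le\ell-\alpha$, contradicting (2).

(d) Put $\theta=(\lambda_1-1)/(\lambda_1+2)$. Since $2\lambda_1^2-7\lambda_1+2=0$, we have $(3-2/\lambda_1)\theta=1$. Also $\lambda_1\theta>1$. By (2), $a,b>\theta r$, so all entrances of $x_1$ and $y_1$ have length greater than $\theta r$.

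Let $(u,h)$ and $(w,k)$ be their entrances on a geodesic between them. For any entrance $(u',h')$ of $x_1$,
$$h<(1-\theta)r<(\lambda_1-1)\theta r<(\lambda_1-1)h',$$
so $d(u,u')\le(h+h')/\lambda_1\le h'$. For any entrance $(w',k')$ of $y_1$,
$$d(u,w')\le r-h-k+\frac{k+k'}{\lambda_1}=k'+r-h-\Bigl(1-\frac1{\lambda_1}\Bigr)(k+k')\le k'.$$
So the port $u$ dominates both $x_1$ and $y_1$. It is an apex, a contradiction. ∎

### 3.4 Čech complexes

**Theorem 3.8.** *The complex $\check{\mathrm C}(Z)$ splits in each of the following cases:*

*(a) $\lambda\ge4$, as is the case when $\alpha\le\ell/5$;*

*(b) $G_A$ is a tree, $Z$ is full, and $\lambda\ge2$, as is the case when $\alpha\le\ell/3$;*

*(c) $Z$ is full and $\alpha\le2\ell/7$.*

*Proof.* Suppose that a mixed pair $(\sigma,\tau)$ is not good, and use the notation of Lemma 3.4. After any exchange of roles made below, $x'\in\tau_X$ and $y'\in\tau_Y$ denote points of heights $a'$ and $b'$.

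(a) By (2), $3r<5a+a'$. Adding the three symmetric inequalities gives $12r<6(a+b+a'+b')\le12r$, a contradiction.

(b) By symmetry assume that $a$ is the least of $a,b,a',b'$. Then $a\le r/2$. For $x\in\sigma_X$, let $V_x$ be the component of $W(x)$ containing $\pi x$. The entrance $(u,h)$ of $x$ on a geodesic to $y'$ has $h\le r-b'\le r-m(x)$. Hence
$$d(u,\pi x)\le\frac{h+m(x)}2\le\frac r2\le r-m(x).$$
So $u\in V_x$, and (3) gives $C(y')\subseteq V_x$. Thus the sets $V_x$ intersect pairwise.

Now let $x$ be linked to $x'$, and let $(u,h)$ be an entrance of $x'$. Since $m(x)\le h$ and $2m(x)\le r$,
$$d(u,\pi x)\le\frac{r+h+m(x)}2\le h+r-m(x).$$
So $V_x$ meets $B(u,h)$. By the Helly property, some point of $C(x')$ is within $r$ of every $x\in\sigma$ linked to $x'$. It is an apex, a contradiction.

(c) By (2), $a+a'\ge\frac52\alpha-r$ and $a+a'>2r-2\alpha$. Averaging with weights $(\frac23,\frac13)$ and $(\frac13,\frac23)$ gives
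$$a+a'>\alpha,\qquad a+a'>r-\alpha/2.$$
The same bounds hold for $b+b'$. Exchanging $\sigma$ and $\tau$ if necessary, we may assume $a'+b'>\alpha$. We also have
$$a'\le r-b<\alpha,\qquad a'-b'\le r-b-b'<\alpha/2,$$
and similarly $b'<\alpha$ and $b'-a'<\alpha/2$. It follows that the positive numbers
$$\rho_X=\min\{a',\tfrac32\alpha-a'\},\qquad\rho_Y=\min\{b',\tfrac32\alpha-b'\}$$
have sum greater than $\alpha$.

Choose $t\in G_A$ with $d(t,\pi x')\le\rho_X$ and $d(t,\pi y')\le\rho_Y$. An entrance $(u,h)$ of $x'$ with $u\ne\pi x'$ satisfies
$$h\ge\tfrac52\alpha-a'\ge\rho_X+\alpha\ge d(t,u).$$
So $t$ dominates $x'$, and by symmetry it dominates $y'$. It is an apex, a contradiction. ∎

Corollary 3.6 and Theorems 3.7 and 3.8 together give every entry of Table 1.

## 4 Applicability and optimality

### 4.1 Two circles glued along an arc

By [2], the Vietoris–Rips complex of a circle at any scale is homotopy equivalent to an odd sphere, a wedge of even spheres, or a point. Corollary 3.6 therefore gives the homotopy types at all scales for many new graphs, such as two unit-edge pentagons sharing two consecutive edges. That example lies exactly at the threshold.

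**Theorem 4.1.** *Let $G_X$ and $G_Y$ be circles of lengths $\ell_X,\ell_Y\ge2\alpha$, glued along an arc of length $\alpha$. Then*
$$\mathrm{VR}(G;r)\simeq\mathrm{VR}(G_X;r)\vee\mathrm{VR}(G_Y;r)\quad\text{for all }r>0$$
*if and only if $\ell_X+\ell_Y\ge5\alpha$. If $\ell_X+\ell_Y<5\alpha$, then $H_3(\,\cdot\,;\mathbb Z/2)$ has larger dimension on the left than on the right, for all $r$ in a nonempty open interval.*

*Proof.* Sufficiency is Corollary 3.6. Suppose $\ell_X+\ell_Y<5\alpha$, and use coefficients in $\mathbb Z/2$. The two ears have lengths in $[\alpha,2\alpha)$. Together they form a circle $S=\mathbb R/3r_0\mathbb Z$ with $r_0<\alpha$. A path of length less than $\alpha$ cannot cross $G_A$, so distances below $\alpha$ between points of $S$ are measured along $S$.

Put the midpoint $y$ of the $Y$-ear at $0$, and let $x_1=r_0$ and $x_2=2r_0$. Then $x_1,x_2$ are interior to the $X$-ear, at height $a=r_0-m(y)>0$.

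No other point of $G$ is within $r_0$ of all of $x_1,x_2,y$. This is clear on $S$. A point of $G_A$ within $r_0$ of $y$ is within $a$ of an end of $G_A$. Its distance from the point $x_i$ near the opposite end is then at least $\min\{\alpha,a+r_0\}>r_0$.

*A cocycle.* Fix a small $\delta>0$. Let $U_1,U_2$ be the open $\delta$-neighborhoods of $x_1,x_2$, and put $U_3=(-\delta,0]$ and $U_4=(0,\delta)$. By compactness, for all sufficiently small $\varepsilon>0$, every point within $r_0+4\varepsilon$ of all of $x_1,x_2,y$ lies in $U_1\cup\dots\cup U_4$. Put $r=r_0+\varepsilon$, and let $\varphi$ be the $3$-cochain of $\mathrm{VR}(G;r)$ that equals $1$ exactly on the tetrahedra meeting all four sets $U_i$.

Such a tetrahedron, with vertices $z_i\in U_i$, satisfies
$$z_1-z_3\le r,\qquad z_2-z_1\le r,\qquad 3r_0+z_4-z_2\le r.$$
Since $z_3\le0<z_4$, the points $z_1,z_2,z_3$ are within $3\varepsilon$ of $x_1,x_2,y$ respectively. So in any $4$-simplex containing this tetrahedron, the fifth vertex lies in some $U_i$, and exactly two faces have value $1$. Hence $\varphi$ is a cocycle. It vanishes on $\mathrm{VR}(G_X;r)\cup\mathrm{VR}(G_Y;r)$.

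*A cycle.* Take $3k-1$ equally spaced points of $S$, labeled in increasing order modulo $3k-1$, with $y$ labeled $0$. For large $k$, an arc of $k$ steps has length at most $r$. Define
$$\zeta=\sum_i[i,i+1,i+k,i+2k]+\sum_{j=3}^k\sum_i[i,i+1,i+j-1,i+j].$$
Put $T_j=\sum_i\bigl([i,i+1,i+j]+[i,i+j-1,i+j]\bigr)$. The first sum in $\zeta$ has boundary $T_k$, since the remaining triangles cancel by $3k\equiv1$. The term indexed by $j$ has boundary $T_j+T_{j-1}$, and $T_2=0$. So $\zeta$ is a cycle. For large $k$, its only tetrahedron meeting all four sets $U_i$ is $[0,1,k,2k]$. Thus $\varphi(\zeta)=1$.

Finally, mapping one ear linearly onto $G_A$ gives $1$-Lipschitz retractions of $G$ onto $G_X$ and onto $G_Y$; compare [10]. Each sends the other circle into $G_A$. Hence
$$H_3(\mathrm{VR}(G_X;r))\oplus H_3(\mathrm{VR}(G_Y;r))\to H_3(\mathrm{VR}(G;r))$$
is injective. Its domain is finite-dimensional by [2], and its image does not contain $[\zeta]$. ∎

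### 4.2 Optimality of the remaining constants

**Theorem 4.2.** *No entry of Table 1 can be increased. None of the bounds on $\lambda$ in Corollary 3.6(b), Theorem 3.7(d) and Theorem 3.8(a),(b) can be decreased.*

*Proof.* Theorem 4.1 with $\ell_X=\ell_Y$ handles $2/5$. For the rest we apply Lemma 3.2 at $r=1$, to a cell $\omega$ that uses all outer vertices of $G$. Vertices named $x$ lie in $G_X$, and those named $y$ lie in $G_Y$. Each edge outside $G_A$ is either a *leg*, of length less than $1$, from an outer vertex to a port, or a *link*, of length $1$, between outer vertices on the same side.

The sample is either all of $G$ or its vertex set. When it is $G$, distinct outer vertices will be at distance at least $1$. Then, if $\sigma$ is a mixed set of outer vertices with $W(\sigma)=\emptyset$, no interior point of a leg or link is within $1$ of all of $\sigma$. Indeed, some point of $\sigma$ is at distance at least $1$ from both ends of that edge. So maximality of $\omega$ need only be checked on $A$ and on the outer vertices.

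**Vietoris–Rips, both entries $1/3$.** Let $n\in\{2,3\}$. Let $G_A$ be the complete graph on $u_1,\dots,u_n$, with edges of length $\alpha\in(\frac34,1)$. Join $x_i$ to $u_i$ by a leg of length $\frac14$, and join the $x_i$ pairwise by links. Join one vertex $y$ to every $u_i$ by a leg of length $\frac34$. Then $\ell=\frac32+\alpha$, so $\alpha/\ell\to\frac13$ as $\alpha\to\frac34$.

For $n=2$ use the vertex set, and for $n=3$ use $G$. Every point of $A$ is at distance at least $\alpha$ from some $u_j$, hence more than $1$ from $x_j$. So $\omega$ is maximal. The face $\{x_i,y\}$ has apex $u_i$. For $n=3$, the face $\{x_i,x_j,y\}$ has as apex the point of the edge $u_iu_j$ at distance $\frac14$ from $u_i$, which dominates $x_i$.

**Vietoris–Rips, $2/7$.** Let $\frac3{10}<m<\frac13$, and let $G_A$ be a cycle $u_1w_1u_2w_2$ with edges of length $1-2m$. Add legs $x_iu_i$ and $y_iw_i$ of length $m$, and links $x_1x_2$ and $y_1y_2$. Use the vertex set. Here $\alpha=2-4m$ and $\ell=3-2m$, so $\alpha/\ell\to\frac27$ as $m\to\frac13$.

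Since $\alpha+m>1$, the simplex $\omega$ is maximal. A proper mixed face has exactly one point $z$ on some side. As $\lambda\ge2$, the port $\pi z$ is an apex.

**Vietoris–Rips, $\lambda_1$.** Let $3<\kappa<\lambda_1$. We can then choose $m$ with
$$\frac{\kappa-1}{\kappa+2}<m<\frac{\kappa}{3\kappa-2}.$$
Let $G_A$ have vertices $u_{ij},w_{ij}$ for $i,j\in\{1,2\}$, and the following edges:

- $u_{ij}w_{ij}$, of length $1-2m$;
- $u_{i1}u_{i2}$ and $w_{1j}w_{2j}$, of length $2m/\kappa$;
- all $u_{1j}u_{2j'}$ and all $w_{i1}w_{i'2}$, of length $(1+2m)/\kappa$.

Add legs $x_iu_{ij}$ and $y_jw_{ij}$ of length $m$, and links $x_1x_2$ and $y_1y_2$. Then $\lambda\ge\kappa$. Use the vertex set. By the choice of $m$,
$$d(u_{1j},u_{2j'})\ge\min\Bigl\{\frac{1+2m}\kappa,\ 2-4m+\frac{2m}\kappa\Bigr\}>1-m,$$
and likewise for $d(w_{i1},w_{i'2})$. So $\omega$ is maximal. Its proper mixed faces have apexes as in the previous example.

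**Vietoris–Rips, $\lambda_0$.** Put $a=(\lambda_0-1)/2$ and $G_A=[0,D]$, where $D=1+\eta$ and $\eta>0$ is small. Join $x_1$ to $0$ and $x_2$ to $D$ by legs of length $a$, and add the link $x_1x_2$. Then
$$W(\{x_1,x_2\})=J:=[a+\eta,1-a].$$
Choose a minimal cover of $J$ by open intervals $I=(i_-,i_+)\subseteq(a,D-a)$ of length at most $\eta$. For each $I$ add a vertex $y_I$ with two legs:

- one to $(i_--a)/2$, of length $1-(i_-+a)/2$;
- one to $(D+a+i_+)/2$, of length $1-(D+a-i_+)/2$.

These legs are longer than $\frac12$, because $I$ meets $J$. Join the $y_I$ pairwise by links, and use the sample $G$. Distinct outer vertices are at distance exactly $1$, and $W(y_I)=[0,D]\setminus I$. So $W(\omega)=\emptyset$ and $\omega$ is maximal.

A mixed face containing only one $x_i$ has apex $\pi x_i$. For a proper mixed face containing both, the set $W$ is a nonempty subset of $J$ by minimality of the cover, and any of its points is an apex.

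As $\eta\to0$, the ratio $|P|/s(P)$ tends to $1+2a=\lambda_0$ for the $X$-ear. For the ears through a single $y_I$, it tends to $(3-2a)/(1+2a)=\lambda_0$. All other ears have ratio greater than $2/D$. Hence $\lambda\to\lambda_0$.

**Čech, $1/3$ and $1/5$, and the bounds $2$ and $4$.** Let $G_A$ be an edge $vv'$ of length $\alpha$. Join $x,y'$ to $v$ and $x',y$ to $v'$ by legs of length $\frac12$, and add links $xx'$ and $yy'$. Then $\ell=2+\alpha$ and $\lambda=2/\alpha$. Let $\omega=\{x,y\}\times\{x',y'\}$. Use $G$ if $1<\alpha\le\frac32$, and the vertex set if $\frac12<\alpha\le1$.

In both cases, no point of $A$ is within $1$ of both points of a factor, and the two points of a factor are more than $1$ apart. So $\omega$ is maximal. Each $\pi z$ dominates $z$, since $\alpha\le\frac32$. In a smaller mixed pair one of the two sets misses a side, so the pair is good by Lemma 3.3. Now let $\alpha$ decrease to $1$ and to $\frac12$, respectively.

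**Čech, $2/7$.** Let $\frac3{10}<m<\frac13$ and $g=1-2m$. Take four sets $\sigma_X,\sigma_Y,\tau_X,\tau_Y$ of two outer vertices each. Join every outer vertex to a port of its own by a leg of length $m$. Add all links between $\sigma_X$ and $\tau_X$, and between $\sigma_Y$ and $\tau_Y$.

In $G_A$, join each port of $\sigma_X$ to each port of $\tau_Y$, and each port of $\sigma_Y$ to each port of $\tau_X$, by an edge of length $g$. This forms two squares. Join each vertex of one square to each vertex of the other by an edge of length $2g$. Then $\alpha=2g$ and $\ell=3-2m$, so $\alpha/\ell\to\frac27$ as $m\to\frac13$. Use the sample $G$ and the cell $\omega=\sigma\times\tau$.

A point of $W(\sigma)$ would be within $1-m<2g$ of all four ports of $\sigma$. It cannot lie on a square, as the other square is $2g$ away. On a long edge it would be at distance less than $g$ from both ends, since each end is at least $g$ from a port of $\sigma$ in its own square. This is impossible. So $W(\sigma)=\emptyset$, and likewise $W(\tau)=\emptyset$. Distinct points of the same factor are more than $1$ apart, so $\omega$ is maximal.

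Consider a smaller mixed pair. If one of its four sets is empty, it is good, because $\lambda\ge2$. Otherwise we may assume that $\sigma_X$ has shrunk to a single point $x$. Take a remaining $x'\in\tau_X$. The point of the edge from $\pi x'$ to $\pi x$ at distance $1-3m$ from $\pi x'$ dominates $x'$ and is within $1$ of $x$. It is an apex by Lemma 3.3. ∎

## 5 Discussion

We have found the optimal ratio $\alpha/\ell$ for both complexes in all four settings of Table 1. Several questions remain.

**Bounds on $\lambda$.** We determined the optimal bounds on $\lambda$ for the first and last rows of the table. We do not know whether $\lambda\ge2$ suffices for Vietoris–Rips complexes of arbitrary samples when $G_A$ is a tree. Nor do we know the optimal bounds on $\lambda$ for the third row.

**Beyond the threshold.** Theorem 4.1 gives extra homology over an interval of scales. The examples in Section 4.2 are only shown to fail at one scale, with the non-strict convention. It would be interesting to compute the full persistence diagrams of these graphs, starting with two circles.

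**Other gluings.** Our methods need a connected gluing locus. They do not address self-gluings or the circular ladder question of [1].

## Appendix A: Comparison with the hypotheses of [1]

**Samples must contain the ports.** The statement of [1, Theorem 3.15] asks only that $A$ contain the ends of the gluing path. Its proof also uses that $A$ contains the points where geodesics enter the path, and such an assumption is necessary.

To see this, let $G_A$ have length $0.6$. Let $G_X$ consist of $G_A$ and an ear of length $1.6$, with points $x_1,x_2$ at distance $0.5$ from the two ends. Let $G_Y$ consist of $G_A$ and a pendant edge of length $0.2$ at its midpoint, ending at $y$. Then $\alpha<\ell/3$. Take $x_1,x_2,y$ and the ends of $G_A$, which is the five-point space of [1, Appendix A]. At $r=1$ its Vietoris–Rips complex is a cone with apex $y$, while the union of the two pieces is homotopy equivalent to a circle.

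With the ports included, the theorem of [1] is a special case of Theorem 3.7(a).

**The Čech question.** Section 3.5 of [1] asks whether the Čech complex splits under the hypotheses of that theorem. By Theorem 3.8(b), it does for full samples. For arbitrary samples it does not.

Take the first Čech example of Section 4.2 with $\alpha=0.6$, so that $\ell=2.6>3\alpha$, and use its six vertices. At $r=1$ each piece has Čech complex $\partial\Delta^3$, and the two are glued along an edge. Their union has Euler characteristic $3$. The Čech complex of the whole sample has $6$ vertices, $15$ edges, $20$ triangles and $6$ tetrahedra, so its Euler characteristic is $5$.
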